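\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\title{Lengths of Images of Arcs from Cauchy's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beardon and Carne bounded the Euclidean length of the analytic image of a
hyperbolic geodesic segment in terms of the area of the image of a
neighbourhood of that segment. We deduce their theorem in a few lines from
Cauchy's theorem, and obtain the best constant in it. The radial estimates of
Keogh, and of Carroll and Twomey, follow. An explicit bounded univalent
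function shows that the exponent $1/2$ cannot be lowered.
\end{abstract}

\section{Introduction}

Suppose that $f$ is analytic in the unit disc $\D$. The segment
$[0,re^{i\theta}]$ has hyperbolic length $\ell(r)$, and its image has
Euclidean length $\E(r,\theta)$, where
\[
\ell(r)=\log\frac{1+r}{1-r},\qquad
\E(r,\theta)=\int_0^r|f'(te^{i\theta})|\,dt .
\]
Our subject is the comparison of these two lengths by means of
\[
A(f,U)=\iint_U|f'(z)|^2\,dx\,dy,
\]
the area of $f(U)$ counted with multiplicity. There are three basic results.
The first is due to Keogh \cite{Keogh}, and the other two to Carroll and
Twomey \cite{CT}.

\begin{known}
If $A(f,\D)$ is finite, then every $\theta$ satisfies
\begin{equation}\label{small}
\E(r,\theta)=o\big(\ell(r)^{1/2}\big)\qquad\text{as } r\to1.
\end{equation}
No smaller exponent will serve, even if $f$ is required to be bounded and
univalent.
\end{known}

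\begin{known}
The estimate \eqref{small} holds for a given $\theta$ whenever there is a
Stolz region $S$ at $e^{i\theta}$ with $A(f,S)$ finite.
\end{known}

\begin{known}
Let $f$ be univalent in $\D$, with $f(0)=0$. Then, for $\frac12<r<1$ and all
$\theta$,
\[
\E(r,\theta)\leqslant C\left(\log\frac1{1-r}\right)^{1/2}
\max_{0\leqslant t\leqslant r}|f(te^{i\theta})|,
\]
where $C$ is an absolute constant. Also, \eqref{small} holds along every
radius on which $f$ is bounded.
\end{known}

Beardon and Carne \cite{BC} showed that all three estimates are consequences
of one inequality in hyperbolic geometry. This inequality, which we take as
the main theorem of their paper, appears there in a local form (Theorem 4.1)
and a global form (Theorem 3.1). We state the two together, the global form
being the case $d=\infty$.

\begin{known}
Let $f$ be analytic in a domain $D$ that is conformally equivalent to $\D$,
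and let $\gamma$ be a geodesic segment of length $L$ for the hyperbolic metric
$\rho_D$. For $0<d\leqslant\infty$, put
\[
\Omega=\{z\in D:\rho_D(z,\gamma)<d\},\qquad d_E=\tanh\tfrac12d\in(0,1].
\]
Then the Euclidean length $\E(f(\gamma))=\int_\gamma|f'(z)|\,|dz|$ satisfies
\[
\E(f(\gamma))^2\leqslant\frac{A(f,\Omega)}{\pi d_E}\,L.
\]
\end{known}

The proof in \cite{BC} begins with Keogh's estimate, which is obtained from
the Taylor coefficients of $f$. This is transferred to $\Omega$ by the Riemann
mapping theorem. For that one must know that $\Omega$ is simply connected and,
by a symmetry argument, that $\gamma$ is still a geodesic in $\Omega$.
Finally, the hyperbolic metrics of $\Omega$ and $D$ are compared. We shall
give a direct proof that needs no power series, no Riemann map of $\Omega$,
and no second hyperbolic metric. It yields a little more.

\begin{theorem}\label{main}
Under the hypotheses of Theorem D,
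\[
\E(f(\gamma))^2\leqslant\frac{A(f,\Omega)}{4\arctan d_E}\,L.
\]
For each finite $d$, the constant is the best possible.
\end{theorem}

This contains Theorem D, since $4\arctan t\geqslant\pi t$ on $[0,1]$ by
concavity. The idea is to work in a strip, where $\gamma$ becomes a real
interval and hyperbolic length along it becomes Euclidean length. By Cauchy's
theorem, the integral of $|f'|^2$ along this interval is at most half of its
integral around any curve at constant distance from the interval. Integrating
over these curves produces the area.

This use of Cauchy's theorem is the classical argument for the inequality of
Fej\'er and Riesz (\cite{FR}, \cite[Theorem 3.13]{DurenHp}), and we shall give
it in full. Zhu \cite[Theorem 4]{Zhu} obtained an area inequality from theirs
by integrating over concentric circles; see also Andreev \cite{Andreev}. Our
contribution is the choice of the coordinate and of the curves, which makes
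the estimate both local and sharp.

There is another short route to estimates of this kind. It goes back to
Marcinkiewicz and Zygmund \cite{MZ}, and Carne \cite{Carne} used it to reprove
Keogh's estimate. One bounds $f'$ at each point of $\gamma$ by the area of the
image of the hyperbolic disc of radius $d$ about that point, and integrates.
When carried out on $\Omega$, this gives the constant $d/(2\pi d_E^2)$. That
exceeds $1/(\pi d_E)$ for every $d$, and is unbounded as $d\to\infty$, so it
gives neither form of Theorem D.

Section 2 describes the strip, and Section 3 contains the proof of Theorem
\ref{main}. The remaining sections are applications. Theorems A and B are
proved in Section 4, where an explicit formula replaces the slit domain of
\cite[Example 3.3]{BC} and the harmonic measure estimates that accompany it.
Theorem C is proved in Section 5, and Section 6 treats the $L^p$ refinement of
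Theorem A given in \cite{BC}. No result of \cite{BC} is used in the proofs.

\section{The hyperbolic metric on a strip}

The hyperbolic density of $\D$ is $\lambda_\D(z)=2/(1-|z|^2)$. The function
$\tanh\frac12w$ maps the strip
\[
\St=\{w=x+iy:|y|<\pi/2\}
\]
conformally onto $\D$, and takes $[0,\ell(r)]$ onto $[0,r]$. The hyperbolic
density of $\St$ is therefore
\[
\lambda_\St(w)=\frac1{|\cosh\frac12w|^2-|\sinh\frac12w|^2}=\frac1{\cos y}.
\]
Given $d$ in $(0,\infty]$, let
\begin{equation}\label{ad}
a=2\arctan d_E\in(0,\pi/2],\qquad\text{so that}\qquad
\int_0^a\frac{dt}{\cos t}=\log\frac{1+\tan\frac12a}{1-\tan\frac12a}=d.
\end{equation}
At Euclidean distance $t<a$ from a real point the density is at most
$1/\cos t$. Integrating along a straight segment, we see that
\begin{equation}\label{incl}
\text{if $s$ is real and $|w-s|<a$, then $\rho_\St(w,s)<d$.}
\end{equation}

\section{A proof of Theorem \ref{main}}

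\begin{lemma}\label{key}
Let $I$ be a compact real interval, and let $g$ be analytic in
$N=\{w:\dist[w,I]<a\}$, where $\dist$ denotes Euclidean distance. Then
\[
2a\int_I|g(x)|^2\,dx\leqslant\iint_N|g(w)|^2\,dx\,dy.
\]
\end{lemma}

\begin{proof}
For $0<t<a$, let $C_t$ be the curve $\dist[w,I]=t$, and let $C_t^+$ be its
upper half, traced from left to right. The endpoints of $C_t^+$ bound a real
interval $I_t$ containing $I$. The function $g(w)\overline{g(\bar w)}$ is
analytic in the convex set $N$, and equals $|g|^2$ on the real axis. Cauchy's
theorem and the inequality $|uv|\leqslant\frac12(|u|^2+|v|^2)$ give
\[
\int_I|g|^2\,dx\leqslant\int_{I_t}|g|^2\,dx
=\int_{C_t^+}g(w)\overline{g(\bar w)}\,dw
\leqslant\frac12\int_{C_t}|g|^2\,|dw|.
\]
Now integrate over $0<t<a$. The set $N$ consists of a rectangle and two
half-discs, and $|dw|\,dt$ is the element of area on each of them, in
Cartesian and polar coordinates respectively.
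\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Some conformal map of $D$ onto $\D$ takes $\gamma$ to a segment $[0,r]$, so
there is a conformal map $\varphi$ of $\St$ onto $D$ that takes $I=[0,L]$ to
$\gamma$. Put $F=f\circ\varphi$, and take $a$ from \eqref{ad}. By
\eqref{incl} we have $\varphi(N)\subset\Omega$, so Lemma \ref{key} gives
\begin{equation}\label{energy}
\int_0^L|F'(x)|^2\,dx\leqslant\frac{A(F,N)}{2a}
\leqslant\frac{A(f,\Omega)}{4\arctan d_E}.
\end{equation}
As $\E(f(\gamma))=\int_0^L|F'(x)|\,dx$, the stated bound follows from the
Cauchy--Schwarz inequality.

To see that the constant is best possible, take $D=\St$, $\gamma=[0,L]$ and
$f(w)=w$. The line element $|dw|/\cos y$ is at least $|dx|$, and at least
$|dy|/\cos y$, so $\Omega$ lies in the rectangle $(-d,L+d)\times(-a,a)$. Hence
\[
\frac{\E(f(\gamma))^2}{A(f,\Omega)\,L}\geqslant\frac{L}{2a(L+2d)},
\]
and the right-hand side tends to $1/(4\arctan d_E)$ as $L\to\infty$.
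\end{proof}

\section{Theorems A and B}

From now on $f$ is analytic in $\D$. By a rotation we may take $\theta=0$, and
we write
\begin{equation}\label{F}
F(w)=f(\tanh\tfrac12w),\qquad\text{so that}\qquad
\E(r,0)=\int_0^{\ell(r)}|F'(x)|\,dx.
\end{equation}
To prove \eqref{small} it is enough to show that
\begin{equation}\label{L2}
\int_0^\infty|F'(x)|^2\,dx<\infty.
\end{equation}
Indeed, for any $c>0$ the Cauchy--Schwarz inequality gives
\[
\E(r,0)\leqslant\int_0^c|F'|\,dx
+\ell(r)^{1/2}\left(\int_c^\infty|F'|^2\,dx\right)^{1/2},
\]
and we divide by $\ell(r)^{1/2}$, let $r\to1$, and then let $c\to\infty$.

\begin{proof}[Proof of Theorem B]
A Stolz region $S$ at $1$ contains a sector $0<|1-z|<\delta$,
$|\arg(1-z)|<\alpha$, for some $\delta>0$ and some $\alpha$ in $(0,\pi/2)$.
Since $1-\tanh\frac12w=2/(1+e^w)$, this sector contains the image of the
half-strip $x>X$, $|y|<\alpha$, where $X=\log(2/\delta)$. Lemma \ref{key} now
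shows that
\[
2\alpha\int_{X+\alpha}^R|F'(x)|^2\,dx\leqslant A(f,S)
\]
for every $R>X+\alpha$, and \eqref{L2} follows.
\end{proof}

Theorem B includes the first assertion of Theorem A. The second assertion is
proved by the next example. As in Keogh's original example, a rapid
oscillation supplies the length, while a slow drift keeps the function
univalent. Here the image is a spiral, and univalence can be checked directly.

\begin{example}
Fix $\varepsilon$ in $(0,\frac12]$ and, using principal branches, define
\[
f(z)=\zeta^{-\varepsilon}e^{i\varepsilon\zeta},\qquad\text{where}\qquad
\zeta=\xi+i\eta=\left(4+\log\frac2{1-z}\right)^{1/2}.
\]
The map $z\mapsto\zeta$ is injective on $\D$. As
$\operatorname{Re}\zeta^2>4$ and $|\operatorname{Im}\zeta^2|<\pi/2$, we have
$\xi>2$ and $\xi|\eta|<\pi/4$. Thus
$|\zeta||\eta|\leqslant\xi|\eta|+\eta^2<\pi/4+\pi^2/64<1$, and so
\begin{equation}\label{thin}
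|\eta|<\frac1{|\zeta|}<\frac12,\qquad
\big|\zeta-|\zeta|\big|\leqslant2|\eta|<1.
\end{equation}
In particular, $|f|=(|\zeta|e^{\eta})^{-\varepsilon}<1$.

Suppose that $\zeta_1$ and $\zeta_2$ give the same value of $f$, with
$|\zeta_1|\leqslant|\zeta_2|$. Equating moduli, and using \eqref{thin} and the
inequality $e^t\leqslant1+2t$ on $[0,1]$, we find that
\[
|\zeta_2|=|\zeta_1|e^{\eta_1-\eta_2}\leqslant|\zeta_1|e^{2/|\zeta_1|}
\leqslant|\zeta_1|+4.
\]
By \eqref{thin} again, $|\zeta_2-\zeta_1|<6$. Next, since
$f=\exp\big(i\varepsilon(\zeta+i\log\zeta)\big)$, there is an integer $n$ with
\[
(\zeta_2-\zeta_1)+i(\log\zeta_2-\log\zeta_1)=2\pi n/\varepsilon.
\]
The derivative of $\log\zeta$ has modulus less than $\frac12$ in the
half-plane $\xi>2$, so
\[
\tfrac12|\zeta_2-\zeta_1|\leqslant2\pi|n|/\varepsilon
\leqslant\tfrac32|\zeta_2-\zeta_1|<9.
\]
As $2\pi/\varepsilon>9$, this forces $n=0$, and then $\zeta_1=\zeta_2$. Thus
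$f$ is bounded and univalent.

On $[0,1)$ the function $\zeta$ is real and increasing, and
$\zeta(r)^2\sim\ell(r)$ as $r\to1$. Therefore
\[
\E(r,0)=\varepsilon\int_{\zeta(0)}^{\zeta(r)}
\xi^{-\varepsilon}\,|1+i/\xi|\,d\xi
\ \sim\ \frac{\varepsilon}{1-\varepsilon}\,\ell(r)^{(1-\varepsilon)/2}.
\]
Given $\beta<\frac12$, choose $\varepsilon<1-2\beta$. Then
$\E(r,0)/\ell(r)^\beta\to\infty$, and the proof of Theorem A is complete.
\end{example}

\section{Theorem C}

We follow the plan of Beardon and Carne, which is to show that $f(\Omega)$
lies in a disc of controlled radius. We use Koebe's growth theorem
\cite[Theorem 2.6]{DurenU}: if $g$ is univalent in $\D$, then
\begin{equation}\label{koebe}
\frac{|g'(0)|\,|u|}{(1+|u|)^2}\leqslant|g(u)-g(0)|
\leqslant\frac{|g'(0)|\,|u|}{(1-|u|)^2}\qquad(u\in\D).
\end{equation}
Let $g$ be the composition of a univalent function $f$ with an automorphism of
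$\D$ that takes $0$ to $z_0$. As $(1+d_E)/(1-d_E)=e^d$, the two halves of
\eqref{koebe} show that
\begin{equation}\label{compare}
|f(z)-f(z_0)|\leqslant e^{2d}\,|f(z_1)-f(z_0)|
\qquad\text{when}\qquad\rho_\D(z,z_0)\leqslant d=\rho_\D(z_1,z_0).
\end{equation}

\begin{proof}[Proof of Theorem C]
Let $\gamma=[0,r]$, $M=\max_\gamma|f|$ and $d=\frac12\log3$. Then
$d_E=2-\sqrt3$ and $4\arctan d_E=\pi/3$. Each $z$ in $\Omega$ is within
hyperbolic distance $d$ of some $z_0$ on $\gamma$. As $\ell(r)>\log3=2d$,
there is a point $z_1$ on $\gamma$ at distance exactly $d$ from $z_0$, and
\eqref{compare} gives $|f(z)|\leqslant M+3(2M)=7M$. Since $f$ is univalent,
$A(f,\Omega)\leqslant49\pi M^2$, so that \eqref{energy} yields
\[
\int_0^{\ell(r)}|F'(x)|^2\,dx\leqslant147M^2.
\]
Hence
\[
\E(r,0)^2\leqslant147M^2\,\ell(r)\leqslant294M^2\log\frac1{1-r},
\]
and we may take $C=18$. If $f$ is bounded on $[0,1)$, then letting $r\to1$ in
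the integral gives \eqref{L2}, and hence \eqref{small}.
\end{proof}

The variant of Theorem C in \cite[Theorem 5.1]{BC} is obtained in the same
way. If the univalent function $f$ omits the value $b$, then
$|g'(0)|\leqslant4|g(0)-b|$ by the one-quarter theorem
\cite[Theorem 2.3]{DurenU}. With the same $d$, the upper bound in
\eqref{koebe} gives $|f(z)-b|\leqslant3|f(z_0)-b|$. Theorem \ref{main} then
shows that $\E(r,0)^2\leqslant27\,\ell(r)\max_\gamma|f-b|^2$ for every $r$ in
$[0,1)$.

\section{A refinement of Theorem A}

The strip also shortens the proof of the following result
\cite[Theorem 7.1]{BC}, which is an $L^p$ version of an inequality of Kennedy
and Twomey \cite{KT}.

\begin{known}
Let $1<p<\infty$ and $1/p+1/q=1$. For every $f$ analytic in $\D$, and every
$\theta$,
\[
\int_0^1\left(\frac{\E(r,\theta)}{\ell(r)}\right)^p\ell'(r)\,dr
\leqslant\frac{(2q)^p}{\pi}
\iint_\D\left(\frac{|f'(z)|}{\lambda_\D(z)}\right)^p\lambda_\D(z)^2\,dx\,dy.
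\]
\end{known}

\begin{proof}
Take $\theta=0$. By conformal invariance, the double integral equals
\[
J=\iint_\St|F'(w)|^p(\cos y)^{p-2}\,dx\,dy.
\]
For real $s$, the number $|F'(s)|^p$ is at most the mean of $|F'|^p$ over the
disc $|w-s|<1$. A given $w$ lies in this disc for a set of $s$ of length at
most $2$. Also, if $|y|<1$ then
$(\cos y)^{p-2}\geqslant(\cos y)^{p-1}\geqslant2^{1-p}$. Therefore
\[
\int_0^\infty|F'(s)|^p\,ds\leqslant\frac2\pi\iint_{|y|<1}|F'|^p\,dx\,dy
\leqslant\frac{2^p}{\pi}\,J.
\]
As in \cite{BC}, the last step is Hardy's inequality
\cite[Theorem 327]{HLP}, which states that
\[
\int_0^\infty\left(\frac1x\int_0^xh(s)\,ds\right)^pdx
\leqslant q^p\int_0^\infty h(s)^p\,ds
\]
for measurable $h\geqslant0$. We take $h=|F'|$ and use \eqref{F}.
\end{proof}

\section{Closing remarks}

For the upper bound in Theorem A alone, Keogh's calculation is already as
short as ours. The gain here is that the local inequality costs no more than
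the global one, and that it comes with the stronger estimate \eqref{energy}.
For instance, let $\Sigma$ be the set of points within hyperbolic distance $d$
of $[0,1)$. Letting $L\to\infty$ in \eqref{energy}, we obtain
\[
\int_0^1(1-r^2)\,|f'(r)|^2\,dr\leqslant\frac{A(f,\Sigma)}{2\arctan d_E}.
\]
This is the inequality of Marcinkiewicz and Zygmund \cite{MZ}, which has a
separate proof in \cite[Section 6]{BC}. The results of \cite{BC} on multiply
connected domains and covering maps do not depend on Theorem D, and we have
not considered them.

\begin{thebibliography}{99}

\bibitem{Andreev}
V.V. Andreev, `Fej\'er--Riesz type inequalities for Bergman spaces',
{\em Rend. Circ. Mat. Palermo} 61 (2012), 385--392.

\bibitem{BC}
A.F. Beardon and T.K. Carne, `Euclidean and hyperbolic lengths of images of
arcs', {\em Proc. London Math. Soc.} (3) 97 (2008), 183--208. Our numbering
refers to arXiv:0711.0219.

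\bibitem{Carne}
T.K. Carne, `Spherical and hyperbolic lengths of images of arcs', preprint,
2007, arXiv:0711.0170.

\bibitem{CT}
T. Carroll and J.B. Twomey, `Conformal mappings of close-to-convex domains',
{\em J. London Math. Soc.} (2) 55 (1997), 489--498.

\bibitem{DurenHp}
P.L. Duren, {\em Theory of $H^p$ spaces} (Academic Press, New York, 1970).

\bibitem{DurenU}
P.L. Duren, {\em Univalent functions} (Springer, New York, 1983).

\bibitem{FR}
L. Fej\'er and F. Riesz, `\"Uber einige funktionentheoretische Ungleichungen',
{\em Math. Z.} 11 (1921), 305--314.

\bibitem{HLP}
G.H. Hardy, J.E. Littlewood and G. P\'olya, {\em Inequalities}
(Cambridge University Press, 1934).

\bibitem{KT}
P.B. Kennedy and J.B. Twomey, `Some properties of bounded univalent functions
and related classes of functions', {\em Proc. Royal Irish Acad. Sect. A} 65
(1967), 43--49.

\bibitem{Keogh}
F.R. Keogh, `A property of bounded schlicht functions',
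{\em J. London Math. Soc.} 29 (1954), 379--382.

\bibitem{MZ}
J. Marcinkiewicz and A. Zygmund, `A theorem of Lusin',
{\em Duke Math. J.} 4 (1938), 473--485.

\bibitem{Zhu}
K. Zhu, `Translating inequalities between Hardy and Bergman spaces',
{\em Amer. Math. Monthly} 111 (2004), 520--525.

\end{thebibliography}
\end{document}
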